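# Optimal real time visualization of a Rabi transition by continuous measurement with readout dependent fuzziness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how little a continuous energy measurement can disturb the Rabi transition of a single atom when the integrated noise $N$ of its readout is prescribed. If the fuzziness is fixed in advance as a function of time, the best transition probability under a $\pi$-pulse is $N/(1+N)$. We prove that fuzziness depending on the past readout does better for every $N$, and that its advantage is unbounded in two limits. For small $N$ the optimum over all such rules is asymptotically $\frac14N\ln(1/N)$, and it is reached without knowledge of the driving potential. At a finite value of $N$ an approximate transition can be made certain, which no predetermined fuzziness achieves. If the field stays on until the transition is complete, we obtain the exact trade-off between noise and mean duration.

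## 1 Introduction

A two-level atom is prepared in its lower level and driven by a potential $V(t)$, and the experiment can be run only once. A continuous fuzzy measurement of energy gives a readout that follows, up to noise, the population $|c_2(t)|^2$ of the state $c_1|E_1\rangle+c_2|E_2\rangle$. Lowering the noise suppresses the transition one wants to see [2,3]. How should the fuzziness be varied during the run, and how much can be gained?

Audretsch, Konrad and Mensky [1] expressed the two demands as *softness* and *reliability*. They simulated Gaussian profiles of fuzziness in time and in measured energy. Both improved on constant fuzziness in an intermediate regime, the time profile slightly more. They found no gain at high or low fuzziness, and the optimum was left open.

Later work improved the processing of the readout at fixed strength [4] and reconstructed unknown potentials from many runs [5]. The bound on the spectral signal of a steady detector [6] can be avoided by stroboscopic measurement [7]. Rabi oscillations can also be stabilized by feedback on the field [8], which alters the potential under observation. Steering a state by adapting only the measurement is an idea developed in [9]. Closest to our analysis is the work of Bugu and Ozaydin [10], who optimize the field at constant measurement strength. We use their open-loop inequality as a benchmark. To our knowledge, the optimum over readout dependent fuzziness has not been studied.

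We show that this optimum lies above the benchmark at every reliability. We determine it up to constant factors everywhere, and with its exact leading coefficient at high reliability. The largest relative gains occur in the two regimes where the profiles of [1] gave none.

Two restrictions apply. As in [1], the readout itself is the estimate of $|c_2|^2$, so the estimate needs no model of $V(t)$. Also, we treat the white noise of the readout exactly, whereas [1] samples smooth curves of bounded amplitude. We therefore compare classes of schemes within one model and make no comparison with the plotted numbers of [1].

Section 2 describes the model and section 3 the figures of merit. Sections 4 and 5 treat time dependent and readout dependent fuzziness, and section 6 concludes. The results of sections 4 and 5 are proved in the appendix.

## 2 Continuous fuzzy measurements

For a readout $E(t)$, $0\le t\le T$, the unnormalized state evolves with the Hamiltonian $H-i\hbar\kappa(H_0-E(t))^2$. Its squared norm is the probability density of the readout [1,3]. With $\Delta E=E_2-E_1$ we put

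$$
\mathcal E=\frac{E-E_1}{\Delta E},\qquad k=\kappa\,\Delta E^2,\qquad f=\frac1k=\frac{T_{\rm eff}}{4\pi}.
$$

We call $k$ the strength and $f$ the fuzziness. In the interaction picture the potential is a complex Rabi frequency $\Omega(t)$, whose phase contains any detuning. We take $\Omega$ Lipschitz on $[0,T]$ and write $\|\Omega\|=\max|\Omega|$.

Split off the common factor $\exp(-\int k\mathcal E^2dt)$ from the state. Its square is the Gaussian weight under which $dB=2\sqrt k\,\mathcal E\,dt$ is a Wiener increment. The remaining amplitudes start at $(1,0)$ and obey the Itô equations

$$
da_1=-\tfrac12\Omega^*a_2\,dt,\qquad da_2=\tfrac12\Omega a_1\,dt+a_2\big(\sqrt k\,dB-\tfrac12k\,dt\big).\tag{1}
$$

We write $\mathbb E_0$ for means under this weight. The physical distribution, with means $\mathbb E$, has the martingale $Z=|a_1|^2+|a_2|^2$ as its relative density.

Let $p=|c_2|^2$, $z=2p-1$ and $\xi=2c_1^*c_2$. Girsanov's theorem gives the standard equations [11], with a Wiener process $W$:

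$$
\mathcal E\,dt=p\,dt+\tfrac12\sqrt f\,dW,\tag{2}
$$

$$
dz=\mathrm{Re}(\Omega^*\xi)\,dt+\sqrt k\,(1-z^2)\,dW,\qquad d\xi=-\big(\Omega z+\tfrac12k\xi\big)dt-\sqrt k\,z\xi\,dW.\tag{3}
$$

A *rule* is a bounded predictable process $k\ge0$. It may depend on time, on the past readout and on a coin tossed before the run. This is the causal version of the energy dependent fuzziness of [1]. A *schedule* is a rule that depends on time alone. If $\Omega$ is known, (1) determines the state from the past readout, so a rule may then depend on the state.

For the *$\pi$-pulse* we choose units with $\Omega=1$ and $T=\pi$. Then $\xi=x$ is real. With $x=\sin\theta$ and $z=-\cos\theta$,

$$
d\theta=\big(1-\tfrac12k\sin\theta\cos\theta\big)dt+\sqrt k\,\sin\theta\,dW,\qquad\theta_0=0.\tag{4}
$$

Let $\tau$ be the first time at which $\theta=\pi$. By (1), $a_2$ stays positive while $a_1>0$. Hence $0<\theta<\pi$ for $0<t<\tau$.

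## 3 Efficiency of visualization

### 3.1 Softness and reliability

We use the softness $s$ of [1] together with the transition probability $P$:

$$
s=\mathrm{Prob}\big(p_T\ge\tfrac12\big),\qquad P=\mathbb E\,p_T .
$$

Markov's inequality gives $s\le2P$. The two quantities agree if the measurement finally resolves the levels.

Such a resolution costs arbitrarily little. Replace $k$ by a constant $K$ on a final interval of length $\delta$. This changes $P$ by at most $\delta\|\Omega\|$ and adds at most $\delta/K$ to $\int f\,dt$. By (3), $y=\mathbb E(1-z^2)$ obeys $\dot y\le2\|\Omega\|-Ky^2$ on that interval. Thus $|s-P|\le y(T)/2\to0$ as $K\to\infty$.

The reliability in [1] is $r=1/d$, where $d^2$ is the mean square deviation of a readout with finitely many Fourier modes from $p$. Let $\Pi$ project onto the lowest $m$ trigonometric functions on $[0,T]$, with $m$ odd. The squares of these orthonormal functions sum to $m/T$. Equation (2) and the Itô isometry therefore give, for every rule and potential,

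$$
d^2:=\frac1T\,\mathbb E\int_0^T(\Pi\mathcal E-\Pi p)^2dt=\frac{m}{4T^2}\,N,\qquad N:=\mathbb E\int_0^Tf\,dt.\tag{5}
$$

Comparing with the unfiltered $p$, as in [1], adds the mean square truncation error of $p$. That term is at most $1$ and vanishes as $m\to\infty$, while (5) grows with $m$. We adopt (5), so that $r\propto N^{-1/2}$, and call $N$ the *noise*.

For the $\pi$-pulse, let $P^*(N)$ and $s^*(N)$ be the suprema of $P$ and $s$ over all rules with noise at most $N$. Both are concave, because a coin can choose between two rules. By the preceding remarks, $P^*\le s^*\le2P^*$.

### 3.2 Constant fuzziness

For the $\pi$-pulse with constant $k=\pi/N$, the mean of $z$ is a damped oscillation. With $\omega=\sqrt{1-k^2/16}$,

$$
P=\tfrac12-\tfrac12e^{-\pi k/4}\Big(\cos\pi\omega+\frac k{4\omega}\sin\pi\omega\Big).
$$

Hence $P\sim N$ in the Zeno regime $N\to0$, and $1-P\sim\pi^2/(8N)$ in the Rabi regime $N\to\infty$.

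## 4 Time dependent fuzziness

The atom is least sensitive near its eigenstates, so the fuzziness should be concentrated in the middle of the pulse [1]. The possible gain is limited. For every schedule and every potential,

$$
P\le\frac M{1+M},\qquad M:=\mathbb E\int_0^T|\Omega|^2f\,dt.\tag{6}
$$

For constant strength and a real field this is Proposition 1 of [10], and their argument carries over.

For the $\pi$-pulse $M=N$, and the bound is sharp. The optimal profile is a sine:

$$
f(t)=\tfrac12N\sin t,\qquad P=\frac N{1+N}.\tag{7}
$$

This is meant as the limit $K\to\infty$ of the schedules $\max(f,1/K)$. The softness of any schedule obeys

$$
s\le\frac{2N}{1+N},\qquad 1-s\ge\tfrac14e^{-4\pi^2N}.\tag{8}
$$

We now show that readout dependent fuzziness breaks all of these limits.

## 5 Readout dependent fuzziness

### 5.1 Gain at every reliability

A schedule is adapted to the mean coherence, which under (7) equals $\beta\sin t$ with $\beta=N/(1+N)$. The coherence of an individual run fluctuates around this curve. It pays to measure more softly when the coherence is above its mean.

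We therefore multiply the profile (7) by $1+\frac14(x_t-\beta\sin t)$ during the middle third of the pulse. This modification yields

$$
P^*(N)>\frac N{1+N}\qquad\text{for every }N>0.\tag{9}
$$

### 5.2 Complete softness

The measurement can also be weakened whenever the state strays from its undisturbed motion. Let $\Omega(t)$ be arbitrary but known, and let $F_t$ be the squared overlap of the actual and the undisturbed state. Fix $F\in[\frac12,1)$ and $T'>T$, and choose

$$
k_t=\frac{(F_t-F)^2}{3F(1-F)(T'-t)}.\tag{10}
$$

Then

$$
F_t>F\ \text{ for all }t\le T\text{ with probability one},\qquad N\le3T'^2\frac F{1-F}.\tag{11}
$$

For the $\pi$-pulse and $F=\frac12$, this gives **softness $s=1$ for every $N>3\pi^2$**. By (8), no schedule achieves this at any nonzero reliability.

The growth of the noise as $F\to1$ cannot be avoided, even if the final overlap is required only on average:

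$$
1-P^*(N)\ge\frac1{121\,N}\qquad(N\ge3).\tag{12}
$$

Thus a guarantee for every run and every instant costs only a constant factor in noise.

### 5.3 High reliability and unknown potential

In the Zeno regime every schedule gives $P=O(N)$. A rule can do better by relaxing the measurement in those runs whose readout hints at a beginning transition. We measure this hint by

$$
R_t=\tfrac12\int_0^t\Phi(t,t')\,dt',\qquad\Phi(t,t')=\exp\int_{t'}^tk\,(2\mathcal E-1)\,dt''.
$$

This is the Shiryaev–Roberts statistic of change detection [12], formed with the square root of the likelihood ratio. It is computed from the readout and does not involve $\Omega$.

Fix a unit of time. For large $\ell$ put $\rho=\ell^{-3}$, $\varepsilon=\rho e^{-\ell}$ and $n=8\ell\varepsilon/11$. Until the time $\sigma$ at which $R$ first reaches $\rho$, choose

$$
f=\begin{cases}2\varepsilon,&R\le\varepsilon,\\[2pt] \dfrac{2R}{1+\ln(R/\varepsilon)},&\varepsilon\le R\le\rho.\end{cases}\tag{13}
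$$

After $\sigma$, keep $f=2\varepsilon$. For every fixed $\Omega\not\equiv0$ this rule gives, as $\ell\to\infty$,

$$
N\le(1+o(1))\,nT,\qquad P=(1+o(1))\,\frac n4\ln\frac1n\int_0^T|\Omega|^2dt.\tag{14}
$$

Conversely, every rule obeys, for every potential and every $\ell\ge0$,

$$
P\le(1+\ell)\Big(\frac M4+e^{-\ell}\int_0^T|\Omega|\,dt\Big).\tag{15}
$$

For the $\pi$-pulse, take $\ell=\ln(1/N)+\ln\ln(1/N)$ in (15). Since $n$ in (14) takes every sufficiently small value, the two bounds match:

$$
\boxed{\,P^*(N)=\big(\tfrac14+o(1)\big)\,N\ln\frac1N\qquad(N\to0).\,}\tag{16}
$$

The optimal softness $s^*$ lies between this value and twice this value. Both therefore exceed those of all schedules by an unbounded factor.

The same comparison shows that (13) is asymptotically optimal for every field of constant modulus, whatever its amplitude and detuning. For these fields, knowing the potential brings no advantage to leading order.

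### 5.4 Exact optimum for a completed transition

Now let the field $\Omega=1$ stay on until the time $\tau$ at which the atom reaches $|E_2\rangle$. This is one half period of a sustained oscillation. The Zeno effect then appears as a delay, and the problem can be solved exactly.

Give the noise a weight $\lambda>0$ and put $u=\ln\tan(\theta/2)$. Let $\psi$ be the solution of the Mathieu-type equation

$$
2\lambda\psi''+\psi\sinh u=0
$$

that is positive and decaying as $u\to-\infty$. Let $u_1>0$ be the first zero of $\psi'$, and put $\theta_1=2\arctan e^{u_1}$. Then

$$
\inf_{\rm rules}\mathbb E\Big[\tau+\lambda\int_0^\tau f\,dt\Big]=C(\lambda):=\theta_1+e^{-u_1}+2\lambda\int_{-\infty}^{u_1}\frac{\psi'}{\psi}\,\frac{du}{\cosh^2u}.\tag{17}
$$

The infimum is approached by the rules $\max(f_*,\epsilon)$ as $\epsilon\to0$, where

$$
f_*=\frac{\psi'(u)}{\psi(u)\cosh u}\quad(u\le u_1),\qquad f_*=0\quad(u\ge u_1).
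$$

The attainable pairs of noise and mean duration form a convex set, so (17) determines their whole optimal boundary. Unlike the Gaussian of [1], the optimal profile is not symmetric between the levels. Beyond a threshold in the upper hemisphere one should measure as sharply as possible.

## 6 Conclusion

For a $\pi$-pulse observed with noise $N$, the best odds $P/(1-P)$ available with time dependent fuzziness are exactly $N$. Readout dependent fuzziness gives larger odds for every $N$. By (9), (12), (16) and monotonicity, the optimal odds lie between two constant multiples of $N\ln(e+1/N)$ over the whole range.

At high reliability the leading coefficient is $\frac14$, and a rule that does not know the potential attains it. At finite reliability another rule makes the approximate transition certain. For a field that stays on until the transition is complete, the optimum is given exactly by (17).

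The logarithm in (16) grows slowly, and we have not optimized the constants in (8), (11) and (12). The value of $P^*$ at intermediate $N$ and the smallest noise compatible with $s=1$ remain open.

## Appendix: Derivations

We use the standard Lyapunov and verification methods of stochastic control [13]. "Drift" means the coefficient of $dt$ in Itô's formula. That formula also holds for the $C^1$, piecewise $C^2$ functions below. The rules of section 5 give equations with Lipschitz coefficients on each of their stages, so these have unique solutions.

### A.1 Derivation of (6) and (8)

We follow [10] for (6). For a schedule, the means $\bar\xi,\bar z$ obey (3) without the noise terms. Hence $\frac d{dt}(|\bar\xi|^2+\bar z^2)=-k|\bar\xi|^2$. By the Cauchy–Schwarz inequality,

$$
(1+\bar z_T)^2\le\Big(\int|\Omega||\bar\xi|\,dt\Big)^2\le M\int k|\bar\xi|^2dt\le M(1-\bar z_T^2).
$$

This is (6), and $s\le2P$ gives the first part of (8).

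For the second part, put $\gamma=\sqrt f/x$ when $|x|\ge1/(2\pi)$ and $\gamma=0$ otherwise. Let $Q$ have the density $L=\exp(-\int\gamma\,dW-\frac12\int\gamma^2dt)$. For a schedule, $\int\gamma^2dt\le4\pi^2N$ on every path, so $\mathbb EL^2\le e^{4\pi^2N}$.

Under $Q$ the drift of $z$ is $x-\sqrt k\,x^2\gamma\le1/(2\pi)$. Thus $\mathbb E_Q\,p_T\le\frac14$ and $Q(p_T<\frac12)\ge\frac12$. The Cauchy–Schwarz inequality gives $\frac14\le(1-s)\,\mathbb EL^2$.

### A.2 Derivation of (7) and (9)

Fix $N_0>0$ and put

$$
\beta=\frac{N_0}{1+N_0},\qquad\lambda=(1-\beta)^2,\qquad X=\beta\sin t,\qquad f_0=\tfrac12N_0\sin t.
$$

Write any rule of finite noise as $f=gf_0$. By (3), the process $Xx+(1-\beta-\beta\cos t)z$ has drift $(1-\beta)x(1-1/g)$. It starts at $2\beta-1$ and ends at $z_\pi$. Therefore

$$
P=\beta+\frac{1-\beta}2\,\mathbb E\int_0^\pi x\Big(1-\frac1g\Big)dt.
$$

For $f=\max(f_0,1/K)$ the integrand is bounded by $1$ in modulus and vanishes outside a set of vanishing length. So $P\to\beta$ and $N\to N_0$, which proves (7).

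Since $\lambda f_0=(1-\beta)X/2$, we also have

$$
P-\beta-\lambda(N-N_0)=\frac{1-\beta}2\,\mathbb E\int_0^\pi(g-1)\Big(\frac xg-X\Big)dt.\tag{18}
$$

Keep the truncated schedule, except that $g=1+\Delta/4$ with $\Delta=x-X$ on $[\pi/3,2\pi/3]$. There $\frac12\le g\le\frac32$, and the integrand equals $\Delta^2(1-X/4)/(4g)\ge\Delta^2/8$. The rest of the integral tends to zero as $K\to\infty$.

On the same interval, $k$ lies between positive constants and $X^2(1-X^2)$ is bounded away from zero. So $y=\mathbb E\Delta^2$ obeys

$$
\dot y=\mathbb E[kx^2(1-x^2)]-\mathbb E[\Delta(2z+kx+2\dot X)]\ge c-c'\sqrt y,
$$

with $c,c'>0$ independent of $K$. Thus $\dot y\ge c/2$ whenever $y\le(c/2c')^2$. It follows that $\int y\,dt$ has a positive lower bound independent of $K$, and (18) is positive for large $K$.

Some rule therefore lies strictly above the line $\beta+\lambda(N-N_0)$, which is the tangent to $N/(1+N)$ at $N_0$. The function $P^*$ is concave and at least $N/(1+N)$. If the two agreed at $N_0$, then $P^*$ could nowhere exceed that tangent. This proves (9).

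### A.3 Derivation of (11)

Let $\mathbf r$ and $\mathbf b$ be the actual and the undisturbed Bloch vectors. Put

$$
w=\mathbf b\cdot\mathbf r=2F_t-1,\qquad w_0=2F-1,\qquad v=w-w_0,\qquad A=3(1-w_0^2).
$$

The field rotates both vectors alike. With $q=b_z-wz$, equation (3) gives

$$
dw=-\tfrac12k\,[w(1-z^2)-qz]\,dt+\sqrt k\,q\,dW.
$$

Since $q=(\mathbf b-w\mathbf r)\cdot(\mathbf e_z-z\mathbf r)$, we have $q^2\le(1-w^2)(1-z^2)$.

While $v>0$, the drift of $v^{-2}$ is $kD/v^4$ with $D=v[w(1-z^2)-qz]+3q^2$. We use

$$
v|qz|\le3(1-w^2)z^2+\frac{v^2}{12},\qquad1-w^2\le1-w_0^2-vw,\qquad v\le w.
$$

These give

$$
D\le vw+\frac{v^2}{12}+3(1-w^2)\le A-2vw+\frac{v^2}{12}\le A.
$$

Rule (10) reads $f=A(T'-t)/v^2$. The drift of $U=A(T'-t)^2/v^2$ is therefore at most $-2f+f=-f$.

Stop when $v$ first falls to $\delta>0$. The probability that this happens by time $T$ is at most $U_0\delta^2/[A(T'-T)^2]$, and the mean of $\int f\,dt$ up to stopping is at most $U_0$. Letting $\delta\to0$ shows that $v>0$ throughout and that $N\le U_0=3T'^2F/(1-F)$.

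### A.4 Derivation of (12)

Let $0<\epsilon\le\frac14$. Define $\vartheta(t)$ as $t+\epsilon$ on $[0,1]$, as $t+\epsilon(2-t)$ on $[1,2]$, and as $t$ on $[2,\pi]$. Put $y=\sin\frac{\vartheta-\theta}2$ and $U=\max(y,0)^2$.

We have $U_\tau=0$ if $\tau\le\pi$, and $U_\pi=1-p_\pi$ otherwise. Hence $1-P\ge\mathbb EU_{\pi\wedge\tau}$.

Before $\tau$, the drift of $U$ vanishes where $y\le0$. Where $y>0$ it equals

$$
\tfrac12(\dot\vartheta-1)\sin(\vartheta-\theta)+\tfrac14kx\sin\vartheta.
$$

This is nonnegative outside $[1,2]$. Inside that interval $\sin\vartheta>\frac45$, and $x\ge\sin\vartheta-2y$. With $\nu=\epsilon^2/2$,

$$
\tfrac14kx\sin\vartheta+\nu^2f\ge\nu\sqrt{x\sin\vartheta}\ge\nu(\sin\vartheta-2y).
$$

Consequently

$$
\text{drift}+\nu^2f+U\ge y^2-(\epsilon+2\nu)y+\tfrac45\nu\ge\epsilon^2\big(\tfrac25-\tfrac{25}{64}\big)>0.
$$

Gronwall's inequality now gives, for any rule with noise at most $N$,

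$$
1-P\ge e^{-1}\sin^2\frac\epsilon2-\nu^2N\ge\frac{\epsilon^2}{11}-\frac{\epsilon^4N}4.
$$

The choice $\epsilon^2=2/(11N)$ is allowed for $N\ge3$ and yields (12).

### A.5 Derivation of (14)

The derivation has four steps.

1. Find functions of $R$ with prescribed drift.
2. Evaluate the noise and the growth of $R^2$ under $\mathbb E_0$.
3. Compare the amplitude $a_2$ with $\Omega R$.
4. Add the time after $\sigma$.

Throughout, $\ell\to\infty$ with $\Omega$ and $T$ fixed.

**Step 1.** We have $dR=\frac12dt+R(\sqrt k\,dB-\frac12k\,dt)$. Before $\sigma$ its generator is $\mathcal AJ=\frac12J'+\frac12k(R^2J''-RJ')$.

Put $\chi=e^{1-\varepsilon/R}$ for $R\le\varepsilon$ and $\chi=1+\ln(R/\varepsilon)$ for $R\ge\varepsilon$. Then $\chi'/\chi=f/(2R^2)$. With the measure $d\mu=d(\chi^2)/R$, define for $\gamma\in\{1,R,f\}$

$$
J_\gamma(0)=0,\qquad J_\gamma'(R)=\frac{2R}{\chi^2}\int_0^R\gamma\,d\mu.
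$$

Differentiation gives $\mathcal AJ_\gamma=\gamma$ and $J_R=R^2$. Write $h=J_1$. On $[0,\varepsilon]$ one finds $h'=2+R/\varepsilon$ and $J_f=2\varepsilon h$, so all three functions are $C^2$ on $[0,\rho]$.

Direct integration gives

$$
\int_0^\rho d\mu=\frac{11/2+o(1)}\varepsilon,\qquad\int_0^\rho f\,d\mu=3+4\ell,\qquad\int_0^\rho R\,d\mu=(1+\ell)^2.
$$

The $\mu$-averages of $f$ and $R$ over $[0,\rho]$ are thus $n'\sim n$ and $\Gamma\sim\ell n/4$. Both functions are nondecreasing, so their averages over $[0,R]$ are no larger. Therefore

$$
J_f\le n'h,\qquad R^2\le\Gamma h.\tag{19}
$$

In the other direction, $\Gamma h'\le2R(1+\ell)^2/\chi^2$ for $R\ge\varepsilon$. This yields

$$
\Gamma h(R)\le3\Gamma\varepsilon+(1+\ell)^2R^2,\qquad\Gamma h(\rho)\le3\Gamma\varepsilon+(1+o(1))\rho^2.\tag{20}
$$

For the second bound, substitute $R=\rho e^{-w}$ and apply dominated convergence, using $(1+\ell)/(1+\ell-w)\le1+w$.

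**Step 2.** Let $Y(t)=\mathbb E_0R_{t\wedge\sigma}^2=\mathbb E_0\int_0^{t\wedge\sigma}R\,dt'$. Dynkin's formula gives $\mathbb E_0h(R_{t\wedge\sigma})=\mathbb E_0(t\wedge\sigma)$. By (19),

$$
\mathbb E_0\int_0^{T\wedge\sigma}f\,dt\le n'T,\qquad\rho^2\,\mathrm{Prob}_0(\sigma\le t)\le Y(t)\le\Gamma t.
$$

In particular $\mathrm{Prob}_0(\sigma\le T)\to0$. Applying (20) separately on $\{\sigma\le t\}$ and $\{\sigma>t\}$ gives

$$
\Gamma\,(t-o(1))\le3\Gamma\varepsilon+(1+o(1))Y(t)+(1+\ell)^2\rho\,\dot Y(t).
$$

Integrate over $[0,T]$ and use $(1+\ell)^2\rho\to0$. The result is $\int_0^T(t-Y/\Gamma)\,dt\to0$. Since $Y$ is nondecreasing and $0\le Y\le\Gamma t$, it follows that $Y/\Gamma\to t$ uniformly. Integration by parts then gives

$$
\mathbb E_0\int_0^{T\wedge\sigma}|\Omega|^2R\,dt=\Gamma\int_0^T|\Omega|^2dt+o(\Gamma).\tag{21}
$$

**Step 3.** By (1), $a_2(t)=\frac12\int_0^t\Phi(t,t')\,\Omega a_1\,dt'$. Hence $|a_2(t)|\le\|\Omega\|R_t\max_{t'\le t}|a_1|$. Before $\sigma$, Gronwall's inequality shows that $a_2$, $\dot a_1$, $a_1-1$ and $Z-1$ are all $O(\rho)$, uniformly over paths.

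The equations for $a_2$ and $R$ imply

$$
a_2-\Omega a_1R=-\int_0^t\Phi(t,t')\,\frac{d(\Omega a_1)}{dt'}\,R_{t'}\,dt'=O(S_t),\qquad S_t:=\int_0^t\Phi(t,t')R_{t'}\,dt'.
$$

Here $0\le S_t\le tR_t$ and $dS=R\,dt+S(\sqrt k\,dB-\frac12k\,dt)$. Taking means gives $\frac12\mathbb E_0\int_0^{T\wedge\sigma}kS\,dt\le Y(T)$. Since $k\ge1/\rho$, we obtain $\mathbb E_0\int_0^{T\wedge\sigma}S\,dt\le2\rho\Gamma T$.

By (1) the drift of $|a_2|^2$ is $\mathrm{Re}(a_2^*\Omega a_1)=(1+O(\rho))|\Omega|^2R+O(S)$. With (21),

$$
\mathbb E\,p_{T\wedge\sigma}=\mathbb E_0|a_2(T\wedge\sigma)|^2=\Gamma\int_0^T|\Omega|^2dt+o(\Gamma).
$$

The physical noise up to $\sigma$ is $\mathbb E_0\int_0^{T\wedge\sigma}Zf\,dt\le(1+o(1))nT$.

**Step 4.** After $\sigma$ the added noise is at most $2\varepsilon T=o(n)$. Conditionally on the past at $\sigma$, equation (3) gives $|\bar\xi_t|\le e^{-(t-\sigma)/(4\varepsilon)}+4\varepsilon\|\Omega\|$. The mean population therefore changes by $O(\varepsilon)=o(\Gamma)$. Finally $\ln(1/n)\sim\ell$, and (14) follows.

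### A.6 Derivation of (15)

Let $\hat u(z)$ be $\operatorname{artanh}z$ clipped to $[-\ell,\ell]$, and put

$$
G(z)=\int_{-1}^z\frac{dz'}{1+\ell+\hat u(z')}.
$$

This function is concave with $G(-1)=0$. Since $\hat u$ is odd, Jensen's inequality gives $G(1)\ge2/(1+\ell)$. Hence $G(z)\ge2p/(1+\ell)$.

Where $|\hat u|<\ell$ we have $(1-z^2)G''=-G'^2$. Using $|\xi|^2=1-z^2$, the drift of $G$ there is at most

$$
|\Omega||\xi|G'-\tfrac12k|\xi|^2G'^2\le\tfrac12|\Omega|^2f.
$$

Elsewhere $G''=0$, $G'\le1$ and $|\xi|\le1/\cosh\ell$, so the drift is at most $2e^{-\ell}|\Omega|$. Integration gives

$$
\frac{2P}{1+\ell}\le\mathbb E\,G(z_T)\le\frac M2+2e^{-\ell}\int_0^T|\Omega|\,dt.
$$

### A.7 Derivation of (17)

The equation for $\psi$ arises from the Bellman equation by the usual logarithmic transformation [13]. We verify the result directly.

The decaying solution is convex and increasing for $u\le0$. For $u>0$ we have $\psi''\le-\psi(0)\sinh u/(2\lambda)$ as long as $\psi'>0$, so $u_1$ exists. The Liouville–Green asymptotics $\psi'/\psi\sim e^{-u/2}/(2\sqrt\lambda)$ show that $C(\lambda)$ is finite and that $f_*\to0$ as $\theta\to0$.

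Recall that $z=\tanh u$ and $x=1/\cosh u$. Define $G(-1)=0$ and

$$
G'(z)=\cosh u+2\lambda\frac{\psi'}\psi\quad(u\le u_1),\qquad G'(z)=\cosh u_1\quad(u\ge u_1).
$$

Then $G(1)=C(\lambda)$, and $dG'/du=-2\lambda(\psi'/\psi)^2$ for $u\le u_1$. For any rule the drift of $G$ is

$$
xG'+\tfrac12kx^2\frac{dG'}{du}=1+\lambda f-\Lambda,
$$

where

$$
\Lambda=\lambda\frac{(f-f_*)^2}f+\mathbf 1_{\theta>\theta_1}\Big(1-\frac x{\sin\theta_1}\Big)\ge0.
$$

Since $G$ is bounded and $\theta>0$ for $t>0$, localization and monotone convergence give

$$
\mathbb E\Big[\tau+\lambda\int_0^\tau f\,dt\Big]=C(\lambda)+\mathbb E\int_0^\tau\Lambda\,dt
$$

whenever $\tau$ is almost surely finite. Otherwise the left side is infinite. This proves the lower bound.

For $f=\max(f_*,\epsilon)$ we have $\Lambda\le\lambda\epsilon+\mathbf 1_{\theta>\theta_1}$. It remains to bound the mean time $t_1$ spent above $\theta_1$ before $\tau$.

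For $\theta'\ge\pi/2$, equation (4) shows that $\max(\theta-\theta',0)^2$ has drift at least $2(\theta-\theta')+kx^2$ above $\theta'$, and drift zero below. Taking $\theta'=\pi-2\eta$ with small $\eta$ bounds the mean time above $\pi-\eta$ by $2\eta$. Taking $\theta'=\theta_1$ and using $k=1/\epsilon$ bounds the remainder. Thus

$$
t_1\le2\eta+\frac{\pi^2\epsilon}{4\sin^2\eta},
$$

and $t_1\to0$ as $\epsilon\to0$.

The drift of $G$ is at least $1-\mathbf 1_{\theta>\theta_1}$, so $\mathbb E\tau\le C(\lambda)+t_1$. Hence $\mathbb E\int_0^\tau\Lambda\,dt\le\lambda\epsilon\,\mathbb E\tau+t_1\to0$, which proves (17).
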